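\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\D}{{\mathbb{D}}}

\begin{document}

\title{Green vs. Lempert functions: three poles on the Neil parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pluricomplex Green function, Lempert function, analytic disks, Schwarz Lemma}
\subjclass[2010]{32U35, 32F45}

\begin{abstract}
Thomas showed that the Lempert function of a set of three poles in the unit ball of $\C^2$ can be strictly larger than the pluricomplex Green function with the same poles. We give a short proof with an explicit example. The poles lie on the Neil parabola, one of them at the cusp, and the only tools are the maximum principle and the Schwarz Lemma.
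\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disk and $\B^2$ for the unit ball of $\C^2$. Given a domain $\Omega\subset\C^n$ and a finite set $S=\{a_1,\dots,a_N\}\subset\Omega$, the \emph{pluricomplex Green function} $G_S$ is the supremum of the negative plurisubharmonic functions $u$ on $\Omega$ such that
$$
u(w)\le \log\|w-a_j\|+O(1) \quad\text{as } w\to a_j, \qquad 1\le j\le N.
$$
The \emph{Lempert function}, introduced for several poles by Coman \cite{Coman}, is
$$
\ell_S(z):=\inf\Big\{\sum_{j=1}^N\log|\zeta_j| :
\varphi\in\mathcal O(\D,\Omega),\ \varphi(0)=z,\ \varphi(\zeta_j)=a_j \text{ for all } j\Big\}.
$$

The inequality $G_S\le\ell_S$ always holds. It is an equality for one pole in a convex domain \cite{Lempert}, and for two poles in the ball \cite{Coman} or in the bidisk \cite{KTZ}. Strict inequality was first found in the bidisk, for two poles with different weights \cite{CarlWieg} and then for four poles with equal weights \cite{TraoTh}; see also \cite{NikoZwo}. Thomas \cite{Th2} proved that three poles are enough, and the purpose of this note is to simplify the proof of his result.

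\begin{theorem}[Thomas]
\label{main}
There are a three-point set $S\subset\B^2$ and a point $z\in\B^2$ with $\ell_S(z)>G_S(z)$.
\end{theorem}

The outline of our example is taken from \cite{Th2}: the poles form a small thin triangle, and the two functions are compared at a point where $|z_1|=|z_2|^{3/2}$. In that paper the Green function is estimated along a perturbation of the Neil parabola
$$
\psi(\zeta):=(\zeta^3,\zeta^2)
$$
which passes twice through one pole, a construction from \cite{MRST}. The Lempert function is estimated by the method of \cite{Th1}: Blaschke factors are divided out of the components of a disk, and the two resulting interpolation problems are shown to be incompatible.

We make two changes. First, we put all the points on $\psi$ itself, with a pole at the cusp. That pole then counts twice for the Green function, and no perturbation is needed. Second, we replace the analysis of the interpolation problems by two direct inequalities for the moduli $|\zeta_j|$. For $0<t<\frac12$, let
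\begin{align*}
S_t&:=\{\psi(0),\psi(t),\psi(-t)\}=\{(0,0),\ (t^3,t^2),\ (-t^3,t^2)\},\\
z_t&:=\psi(it)=(-it^3,-t^2).
\end{align*}

\begin{prop}
\label{estimates}
For $\Omega=\B^2$ and $0<t<\frac12$,
\begin{align}
\label{green}
G_{S_t}(z_t)&\le \log\big(32\,t^4\big),\\
\label{lempert}
\ell_{S_t}(z_t)&\ge \log\big(t^{7/2}/32\big).
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S=S_t$ and $z=z_t$ with $t<2^{-20}$, for instance $t=10^{-7}$. Then $32\,t^4<t^{7/2}/32$.
\end{proof}

\noindent{\bf Remarks.}

1. The gap $\ell_{S_t}(z_t)-G_{S_t}(z_t)$ tends to infinity as $t\to0$. We have not tried to optimize the constants or the exponent $7/2$.

2. As in \cite{Th2}, one may keep $z$ fixed while the poles collide. For $z=\psi(is)$ with $0<t\le s<\frac12$, the proofs below give the same two estimates with $s$ in place of $t$ on the right-hand sides, that is,
$$
G_{S_t}(z)\le 2\log|z_2|+\log32,\qquad
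\ell_{S_t}(z)\ge \tfrac74\log|z_2|-\log32 .
$$

3. The ball can be replaced by any bounded domain $\Omega\subset\C^n$, $n\ge2$. Translate and dilate so that $0\in\Omega\subset\D^n$, and extend $\psi$ by zero coordinates. The proof of \eqref{lempert} is unchanged. In the proof of \eqref{green}, use $\psi(\rho\zeta)$ instead of $\psi(\zeta/2)$, where $\psi(\rho\D)\subset\Omega$ and $t<\rho$; the constant $32$ becomes $2\rho^{-4}$.

\section{Upper bound for the Green function}

\begin{proof}[Proof of \eqref{green}]
Let $u$ be any function admissible in the definition of $G_{S_t}$. Since $\|\psi(\zeta/2)\|\le|\zeta|^2$ for $\zeta\in\D$, the function $v(\zeta):=u(\psi(\zeta/2))$ is defined, negative and subharmonic (or identically $-\infty$) on $\D$, and
$$
v(\zeta)\le 2\log|\zeta|+O(1) \quad\text{near } 0.
$$
The other two poles give $v(\zeta)\le\log|\zeta\mp2t|+O(1)$ near $\pm2t$. Consider the Blaschke product with zeros $0,0,2t,-2t$,
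$$
B(\zeta):=\zeta^2\,\frac{\zeta^2-4t^2}{1-4t^2\zeta^2}.
$$
The difference $v-\log|B|$ is bounded above near these zeros, so it extends subharmonically to $\D$. Its upper limit at the unit circle is at most $0$. By the maximum principle $v\le\log|B|$, and therefore
$$
u(z_t)=v(2it)\le\log\frac{32\,t^4}{1+16\,t^4}\le\log\big(32\,t^4\big).
$$
Taking the supremum over $u$ gives \eqref{green}.
\end{proof}

\section{Lower bound for the Lempert function}

We use the Schwarz Lemma in the following form. If $h\in\mathcal O(\D)$ satisfies $|h|\le2$ and vanishes at two distinct points $a,b\in\D$, then for all $\zeta\in\D$,
\begin{equation}
\label{schwarz}
|h(\zeta)|\le
2\left|\frac{\zeta-a}{1-\bar a\zeta}\right|\left|\frac{\zeta-b}{1-\bar b\zeta}\right|
\le 2\,(|\zeta|+|a|)\,(|\zeta|+|b|).
\end{equation}
The second step is the triangle inequality for the pseudohyperbolic distance.

\begin{proof}[Proof of \eqref{lempert}]
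Let $\varphi=(\varphi_1,\varphi_2)\in\mathcal O(\D,\B^2)$ satisfy $\varphi(0)=z_t$ and map $\zeta_1,\zeta_2,\zeta_3$ onto the three points of $S_t$. The $\zeta_j$ are distinct and nonzero. Number them so that
$$
|\zeta_1|\le|\zeta_2|\le|\zeta_3|.
$$
We estimate $|\zeta_2|$ and $|\zeta_1\zeta_3|$ separately.

\smallskip
\emph{The middle point.}
The three lines joining two points of $S_t$ are the zero sets of the affine functions
$$
w_2-t^2,\qquad w_1-tw_2,\qquad w_1+tw_2 .
$$
These functions are bounded by $2$ on $\B^2$. Their moduli at $z_t$ are $2t^2$, $\sqrt2\,t^3$ and $\sqrt2\,t^3$, all larger than $t^3$. Let $L$ be the one that vanishes at $\varphi(\zeta_1)$ and $\varphi(\zeta_2)$. Applying \eqref{schwarz} to $L\circ\varphi$ at $\zeta=0$, we get $t^3\le2|\zeta_1\zeta_2|\le2|\zeta_2|^2$. In particular,
\begin{equation}
\label{middle}
|\zeta_2|\ge t^{3/2}/2 .
\end{equation}

\smallskip
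\emph{The other two points.}
Put $r:=|\zeta_3|$. The function $h:=\varphi_2-t^2$ is bounded by $2$ and vanishes at two of the $\zeta_j$, so \eqref{schwarz} gives $|h|\le 8r^2$ on the disk $\{|\zeta|\le r\}$. Thus $|h-h(0)|\le16r^2$ there, and the Schwarz Lemma \emph{on this smaller disk} yields
$$
|\varphi_2(\zeta_1)-\varphi_2(0)|=|h(\zeta_1)-h(0)|\le 16r^2\,\frac{|\zeta_1|}{r}=16\,|\zeta_1\zeta_3| .
$$
Since $\varphi_2(\zeta_1)\in\{0,t^2\}$ and $\varphi_2(0)=-t^2$, the left-hand side is at least $t^2$. Hence
\begin{equation}
\label{outer}
|\zeta_1\zeta_3|\ge t^2/16 .
\end{equation}

\smallskip
Multiplying \eqref{middle} by \eqref{outer} gives $|\zeta_1\zeta_2\zeta_3|\ge t^{7/2}/32$. This holds for every admissible choice of $\varphi$ and of the $\zeta_j$, which proves \eqref{lempert}.
\end{proof}

\end{document}
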